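\documentclass[shortnote,twocolumn]{jpsj3}
\usepackage{bm,amssymb,amsmath,url}

\newcommand{\pb}{\bar p}

\title{Rigorous Bounds and a Cluster Duality Estimate for the Surface-Code Threshold under Nearest-Neighbor Correlated Errors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\inst{}

\abst{
We prove that weak nearest-neighbor correlated errors, with probabilities \(p_2\) and \(p_3\), lower the maximum-likelihood threshold of the surface code by an amount of exact order \(p_2+p_3\). The minimal duality equation predicts the order \(p_2\log(1/p_2)+p_3\log(1/p_3)\). It is therefore not exact, and it overstates the loss by an unbounded factor. We also bound the whole phase boundary from both sides, in closed form, in terms of the uncorrelated threshold \(p_0\). With \(p_0=0.1092\), the bounds give \(0.0119\le p_c\le0.0523\) in the symmetric case. Finally, we evaluate a five-cell duality equation that is free of the spurious logarithm and obtain the estimate \(p_c\simeq0.0290\).
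}

\kword{quantum error correcting code, correlated errors, duality, Nishimori line}

\begin{document}
\maketitle

Few critical points of disordered spin models are known exactly. Much of what is known analytically comes from the Kramers--Wannier duality~\cite{KW} combined with the replica method~\cite{NN,MNN}, and from its refinements by finite clusters~\cite{Ohzeki2009,OJ}. These methods also estimate quantum error-correction thresholds, which are critical points on the Nishimori line~\cite{Dennis,CF}. They rest on a conjecture and carry no error bound. Peierls-type arguments are rigorous and can treat correlated noise~\cite{Dennis,KM}, but they apply only far below the transition.

Wang \textit{et al.}~\cite{Wang} recently mapped the surface code with single-qubit \(Z\) errors and nearest-neighbor \(ZZ\) errors to a square-octagonal random-bond Ising model (RBIM). Their error-edge map (EEM) produces independent effective edges \(l_1,l_2,l_3\) with probabilities
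\begin{equation}
\pb_1=p_1,\qquad \pb_i=2p_i(1-p_i)\quad(i=2,3).
\end{equation}
Ohzeki~\cite{Minimal} applied duality to the minimal cell and obtained
\begin{equation}
2h(\pb_1)+h(\pb_2)+h(\pb_3)=1,
\label{eq:minimal}
\end{equation}
where \(h\) is the binary entropy in bits. The root \(0.02884\) for \(p_1=p_2=p_3\) is near the Monte Carlo value of about \(3\%\), and it has since been cited as an analytical confirmation of that value~\cite{Yan}.

In this note we study the true phase boundary without replicas. We determine its behavior under weak correlations, Eq.~\eqref{eq:linear}, which contradicts Eq.~\eqref{eq:minimal}. We also confine it by the explicit inequalities \eqref{eq:weak}, \eqref{eq:lower}, and \eqref{eq:upper}. The strategy of comparing derivatives with respect to different parameters is that of Aizenman and Grimmett~\cite{AG}, and our local estimates are comparisons of Dirichlet forms~\cite{DS}. Lipschitz continuity of a critical point in the disorder law was recently shown for XY ferromagnets~\cite{Pei}. The present model is frustrated, and we rely instead on the optimality of the decoder.

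We place the qubits on the edges of the square-lattice torus \(T_k=\mathbb Z[\mathrm i]/(1+\mathrm i)^k\mathbb Z[\mathrm i]\), which has \(N=2^k\) vertices. This sequence alternates between the ordinary and the rotated toric code. The \(l_1\) edges are the lattice edges. The \(l_2\) and \(l_3\) edges are the plaquette diagonals in the directions \(1-\mathrm i\) and \(1+\mathrm i\). Let \(\Omega\) be the group of \(Z\) errors modulo stabilizers, written additively. In \(\Omega\), a diagonal equals the sum of two sides joining its endpoints. The total error is \(\omega=\sum_e\ell_e e\), where the \(\ell_e\in\{0,1\}\) are independent and have means \(\pb_e<1/2\). We write \(P(\omega)\) for its distribution and \([\cdots]\) for the average. The syndrome \(s=(s_v)\) determines \(\omega\) up to one of four homology classes \(\gamma\).

We call the noise \emph{decodable} if the failure probability \(P_{\rm fail}\) of maximum-likelihood decoding vanishes as \(k\to\infty\). Lowering error probabilities preserves decodability, since a decoder can add noise itself. Let \(p_1^c(p_2,p_3)\) be the supremum of the decodable values of \(p_1\), and put \(p_0=p_1^c(0,0)\). Numerically, \(p_0\simeq0.1092\)~\cite{Wan,Lessing}. The proofs use only
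\begin{equation}
0<p_0\le\tfrac12\bigl(1-2^{-1/2}\bigr).
\label{eq:apriori}
\end{equation}
Positivity is shown in Ref.~\cite{Dennis}. The upper bound is the no-cloning bound: the code treats \(X\) and \(Z\) errors alike, and independent \(X\) and \(Z\) flips at this rate form one output of a symmetric cloner~\cite{Cerf}. We shall use the variables
\begin{equation}
t_e=-2\log(1-2\pb_e),\quad
r_e=\frac{\pb_e}{1-\pb_e}=\tanh\frac{t_e}{4},
\end{equation}
written \(t_i,r_i\) for type \(l_i\), and \(t_0=-2\log(1-2p_0)\). The rates \(t_e\) add when independent edges represent the same element of \(\Omega\).

We first express derivatives of the decoding error as sums of squares. For \(p_1>0\), define the vector of posterior sector probabilities by
\begin{equation}
f_\gamma(\omega)=\frac{P(\omega+\gamma)}{\sum_{\gamma'}P(\omega+\gamma')}
=\frac{Z_\gamma}{\sum_{\gamma'}Z_{\gamma'}},
\end{equation}
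where \(Z_\gamma\) is the RBIM partition function in the sector \(\gamma\). Put \(\delta=(1,0,0,0)\), \(\Lambda(\omega)=|f(\omega)-\delta|^2\), and \(R=[\Lambda]\). For any function \(\phi\) on \(\Omega\), the sum \(\sum_\gamma f_\gamma(\omega)\phi(\omega+\gamma)\) is the conditional mean of \(\phi\) given \(s\). Hence, for any function \(g\) of the syndrome,
\begin{equation}
\Bigl[g(s)\sum_\gamma\{f_\gamma(\omega)-\delta_\gamma\}\phi(\omega+\gamma)\Bigr]=0,
\label{eq:orth}
\end{equation}
which is a form of the Nishimori identity~\cite{Nishimori}. The choice \(g=1\), \(\phi=f_0\) gives \(R=1-[|f|^2]\). Since \(P_{\rm fail}=1-[\max_\gamma f_\gamma]\), we have \(P_{\rm fail}\le R\le2P_{\rm fail}\). Decodability is thus equivalent to \(R\to0\). At fixed \(k\), \(R\) extends continuously to \(p_1=0\).

For \(z\in\Omega\), the components of \(f(\omega+z)-f(\omega)\) have the form \(\phi(\omega+\gamma)\). Expanding the square and using Eq.~\eqref{eq:orth}, we find
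\begin{multline}
[g(s)\{\Lambda(\omega+z)-\Lambda(\omega)\}]\\
=[g(s)|f(\omega+z)-f(\omega)|^2].
\label{eq:key}
\end{multline}
Now \(4\,\partial P(\omega)/\partial t_e=P(\omega+e)-P(\omega)\). The variation of \(f\) does not contribute to the derivative of \(R\), again by Eq.~\eqref{eq:orth}. Therefore
\begin{equation}
4\frac{\partial R}{\partial t_e}=J(e),\quad
J(z)=[|f(\omega+z)-f(\omega)|^2].
\label{eq:deriv}
\end{equation}
These identities also hold for edge-dependent rates. We denote by \(J_i\) the sum of \(J(e)\) over the \(l_i\) edges. The slope of a level surface of \(R\) is a ratio of the \(J_i\), so our task is to compare them uniformly in \(k\).

Consider one plaquette with diagonals \(d_2,d_3\), condition on all errors except those on its four sides, and write \(r=r_1\). The sum \(x\) of the side errors takes eight values in \(\Omega\). The four even values \(0,d_2,d_3,d_2+d_3\) have relative weights \(1+r^4,2r^2,2r^2,2r^2\). The four odd values, which are the sides, have weight \(r+r^3\) each. Subtract from \(f\) its mean over the odd values. Call the results at the even values \(g_0,g_2,g_3,g_{23}\), and let \(V\) be the sum of their squared norms at the odd values.

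Adding a side connects each even value once to each odd value. The contribution to the sum of \(J(e)\) over the four sides is therefore
\begin{align}
S={}&4(1+r)(1+r^3)|g_0|^2+(1+r)^4V\notag\\
&+4r(1+r)^2\bigl(|g_2|^2+|g_3|^2+|g_{23}|^2\bigr).
\end{align}
The diagonals connect the even values in a four-cycle, and likewise the odd values. Their contribution to \(J(d_2)+J(d_3)\) is at most
\begin{align}
S'={}&\sum_{j=2,3}\bigl\{(1+r^2)^2|g_0-g_j|^2+4r^2|g_j-g_{23}|^2\bigr\}\notag\\
&+8(r+r^3)V.
\end{align}
We insert \(|g_j-g_{23}|^2\le2|g_j|^2+2|g_{23}|^2\) and the Cauchy--Schwarz inequality
\begin{equation}
|g_0-g_j|^2\le(1+r)^2\left(\frac{|g_0|^2}{2r}+\frac{|g_j|^2}{1+r^2}\right).
\end{equation}
Then \(S'\le(1+r)^2S/(4r)\) holds term by term, because \((1+r^2)^2\le(1+r)(1+r^3)\), \(4r\le(1+r)^2\), and \(8(r+r^3)\le(1+r)^4\). Each side belongs to two plaquettes, so
\begin{equation}
J_2+J_3\le\frac{(1+r)^2}{2r}J_1=\frac{2}{1-e^{-t_1}}J_1 .
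\label{eq:plaq}
\end{equation}
It follows that \(R\) does not increase when we raise \(t_2=t_3=u\) from zero at fixed \(t_1+e^{-t_1}+2u\). The noise is thus decodable whenever
\begin{equation}
t_1+e^{-t_1}+2\max(t_2,t_3)<t_0+e^{-t_0}.
\label{eq:weak}
\end{equation}

We next prove the reverse inequalities
\begin{equation}
J_1\le C(J_2+J_3),\qquad J_1\le CJ_2\ \ \text{if }p_3=0.
\label{eq:reverse}
\end{equation}
Here \(C\), and every constant implied by \(O(\cdot)\) in the proof, is independent of \(k\) and uniform for \(p_1\ge\epsilon\) and \(p_1,p_2,p_3\le1/2-\epsilon\), with \(\epsilon>0\) fixed. A comparison like the one above cannot work, because an \(l_1\) edge joins the two sublattices and is not a sum of diagonals. We use the parity check at a vertex instead.

Fix a vertex \(v\) and write \(\omega=\omega_0+X\), where \(X\in\mathbb Z_2^8\) lists the errors on the eight effective edges ending at \(v\). Then \(\omega_0\) is independent of \(X\), and \(s_v\) is the parity of \(|X|\). Define
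\begin{equation}
D(y,y')=[|f(\omega_0+y)-f(\omega_0+y')|^2]
\end{equation}
and \((\pm\bm r)^X=\prod_{e\in X}(\pm r_e)\). For every \(z\in\Omega\), we claim the sum rule
\begin{multline}
\sum_X\sum_{|W|\ \rm odd}\bm r^X(-\bm r)^{X+W}\\
\times\{D(X,W+z)-D(X,W)\}=0,
\label{eq:sumrule}
\end{multline}
where \(W\in\mathbb Z_2^8\). To see this, fix \(Y\in\mathbb Z_2^8\) and let \(g\) indicate that \(s_v+|Y|\) is odd. Subtract Eq.~\eqref{eq:key} for the shift \(Y\) from the same equation for the shift \(Y+z\). Multiply by \((-\bm r)^Y\), sum over \(Y\), and put \(W=X+Y\). This shows that the braces in Eq.~\eqref{eq:sumrule} may be replaced by \([\Lambda(\omega_0+W+z)-\Lambda(\omega_0+W)]\), which does not depend on \(X\). The claim then follows from
\begin{equation}
\sum_X\bm r^X(-\bm r)^{X+W}=\delta_{W,0}\prod_{e\ni v}(1-r_e^2).
\label{eq:inverse}
\end{equation}

Put \(j_i=J_i/N\). By translation invariance, \(J(e)\le j_i\) for every \(l_i\) edge. A shift by an \(l_1\) edge changes \(P\) by at most a factor \(1/r_1\), and the distribution of \(\omega_0\) is at most \(P/\Pr(X=0)\). Thus \(D(y,y+e)=O(j_i)\) for an \(l_i\) edge \(e\), whenever \(y\) is a sum of a bounded number of edges. Since \(\sqrt D\) obeys the triangle inequality, every value of \(D\) below is \(O(j_1)\). For the same reason, adding an \(l_i\) diagonal to one argument changes \(D\) by \(O(\sqrt{j_1j_i})\).

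Let \(\approx\) denote equality up to \(O(\sqrt{j_1j})\), where at first \(j=j_2+j_3\). We may then delete the diagonal components of \(X\) and \(W\) from the arguments of \(D\) in Eq.~\eqref{eq:sumrule}. Summing over those components as in Eq.~\eqref{eq:inverse} gives a positive factor bounded away from zero. There remains
\begin{multline}
\sum_x\sum_{|w|\ \rm odd}r^{|x|}(-r)^{|x+w|}\\
\times\{D(x,w+z)-D(x,w)\}\approx0,
\label{eq:reduced}
\end{multline}
where \(x,w\in\mathbb Z_2^4\) refer to the \(l_1\) edges at \(v\).

Take \(z=e\), one of these four edges. Any two of them differ by at most two diagonals. Hence the braces are \(\approx D(0,e)\) for odd \(|x|\) and \(\approx-D(0,e)\) for even \(|x|\). These signs match \((-1)^{|x+w|}\), so all terms add and \(D(0,e)\approx0\). Moreover, \(J(e)\) is an average of \(D(X,X+e)\approx D(0,e)\). Applying this to a horizontal and a vertical edge gives \(j_1=O(\sqrt{j_1j})\), which is the first inequality in Eq.~\eqref{eq:reverse}.

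If \(p_3=0\), no \(l_3\) edge occurs in \(X\) or \(W\), so Eq.~\eqref{eq:reduced} holds with \(j=j_2\). Take \(e=\{v,v+\mathrm i\}\), \(e'=\{v,v-1\}\), and the \(l_3\) diagonal \(z=e+e'\). The other two \(l_1\) edges at \(v\) differ from \(e\) and \(e'\), respectively, by an \(l_2\) diagonal. Summing within these two pairs turns Eq.~\eqref{eq:reduced} into the same relation for \(e,e'\) alone, with \(r\) replaced by \(\tilde r=2r/(1+r^2)\). The terms with \(x=0\) and \(x=z\) vanish after the sum over \(w\), and the others give
\begin{equation}
2\tilde r(1-\tilde r^2)D(e,e')\approx0 .
\end{equation}
For the \(l_2\) diagonal \(d=\{v,v-1+\mathrm i\}\), the sum \(e+d\) is an \(l_1\) edge that does not end at \(v\). A shift by it changes the distribution of \(\omega_0\) by at most a factor \(1/r\). Consequently,
\begin{equation}
rD(0,z)\le D(e+d,e'+d)\approx D(e,e')\approx0 .
\end{equation}
Now \(j_3=J(z)\) is an average of the terms \(D(X,X+z)\), each of which is \(\approx D(0,z)\) or \(\approx D(e,e')\). Thus \(j_3=O(\sqrt{j_1j_2})\). The first inequality in Eq.~\eqref{eq:reverse}, together with \(j_2=O(j_1)\), gives \(j_1=O(\sqrt{j_1j_2})\). This proves the second inequality.

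We can now determine the effect of weak correlations. By reflection symmetry, assume \(p_2\ge p_3\). Integrating the second inequality in Eq.~\eqref{eq:reverse} along a straight line gives
\begin{equation}
R(t_1,t_2,0)\ge R(t_1+t_2/C,0,0)
\end{equation}
for \(t_1\) near \(t_0\) and small \(t_2\). The noise is therefore not decodable for \(t_1>t_0-t_2/C\), whatever the value of \(p_3\). We combine this with the expansion of Eq.~\eqref{eq:weak}. There is a constant \(c>0\) such that, for all sufficiently small \(q=\max(p_2,p_3)\),
\begin{equation}
cq\le p_0-p_1^c(p_2,p_3)\le\frac{1-2p_0}{p_0(1-p_0)}\,q+O(q^2).
\label{eq:linear}
\end{equation}
The coefficient on the right is about \(8.0\). The same integrations can be started at any point with \(p_1^c>0\). They show that \(p_1^c\) is locally Lipschitz there, and that it falls at a nonzero rate when \(p_2\) and \(p_3\) are raised together.

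In contrast, the root \(p_1^{\rm D}\) of Eq.~\eqref{eq:minimal} satisfies
\begin{equation}
p_*-p_1^{\rm D}=\frac{p_2\log(1/p_2)+p_3\log(1/p_3)}{\log\{(1-p_*)/p_*\}}+O(q),
\end{equation}
where \(h(p_*)=1/2\). The ratio of the predicted loss to the true loss diverges like \(\log(1/q)\). In particular, \(p_1^{\rm D}\ne p_1^c\) for all sufficiently small \(q>0\). This follows from continuity if \(p_0\ne p_*\), and from the logarithm if \(p_0=p_*\), so no numerical input is needed. The discrepancy has a simple origin. Equation~\eqref{eq:minimal} charges each rare correlated error its full entropy, although the same error already occurs at order \(p_1^2\) as two single-qubit errors.

For stronger correlations we use a triangle. Let two sides \(e,e'\) have the rate \(a>0\), and let \(d=e+e'\) have the rate \(u\ge0\). Put \(r=\tanh(a/4)\) and \(r'=\tanh(u/4)\), and condition on all other errors. The sum of the three errors takes the values \(0,d,e,e'\) with relative weights
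\begin{equation}
w_0=1+r^2r',\quad w_d=r^2+r',\quad w_e=w_{e'}=r(1+r').
\end{equation}
Let \(g_0,g_d\) be the values of \(f\) at \(0,d\), measured from the midpoint of its values at \(e,e'\). Let \(y\) be the difference of the latter two values. The contributions to \(J(d)\) and to \(J(e)+J(e')\) are, respectively,
\begin{gather}
(w_0+w_d)|g_0-g_d|^2+2w_e|y|^2,\\
2A|g_0|^2+2B|g_d|^2+\tfrac12(A+B)|y|^2,
\end{gather}
where \(A=w_0+w_e=(1+r)(1+rr')\) and \(B=w_d+w_e=(1+r)(r+r')\). The Cauchy--Schwarz inequality bounds the ratio of the \(g\) terms by
\begin{equation}
\kappa=\frac{(w_0+w_d)(A+B)}{2AB}=\frac{(1+e^a)e^u}{e^{a+u}-1}>1 .
\end{equation}
Since also \(4w_e\le A+B\), we obtain \(J(d)\le\kappa\{J(e)+J(e')\}\). We observe that \(\kappa=\partial_u\Phi/\partial_a\Phi\) for
\begin{equation}
\Phi(a,u)=(1+e^a)e^u-a .
\end{equation}
Now select one diagonal in every plaquette, and give the rate \(a\) to all sides and \(u\) to the selected diagonals. Each side and each selected diagonal lies in two triangles. Summing over the triangles and using Eq.~\eqref{eq:deriv}, we conclude that \emph{\(R\) does not increase when \(u\) is raised along a level curve of \(\Phi\)}. The unselected diagonals may have any fixed rates.

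We apply this statement twice. The even vertices \(v\in(1+\mathrm i)\mathbb Z[\mathrm i]\), with the diagonals joining them, form a copy of \(T_{k-1}\) with the same homology classes. Suppose first that \(t_2=t_3=u\). Let the decoder apply \(Z\) to the edge \(\{v,v+1\}\), for even \(v\), whenever \(s_{v+1}=1\). This merges the checks in pairs, as is done for qubit loss~\cite{Stace}. The operation is linear in \(\omega\), so we can follow it edge by edge.

The edge \(\{v,v+1\}\) disappears, and \(\{v+1,v+2\}\) becomes the diagonal \(\{v,v+2\}\) of \(T_{k-1}\). Each side \(\{v,v\pm1+\mathrm i\}\) of \(T_{k-1}\) is the image of one vertical edge and two diagonals. The crossings are thus removed, and we are left with side rate \(t_1+2u\) and one diagonal of rate \(t_1\) per plaquette. Following the level curve of \(\Phi\) back to zero diagonal rate, we find that the noise is decodable if
\begin{equation}
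\Phi\bigl(t_1+2\max(t_2,t_3),\,t_1\bigr)<\Phi(t_0,0).
\label{eq:lower}
\end{equation}

For the converse, select in the original model the diagonals joining even vertices. Follow the level curve from \((t_1,u)\) to \((0,u_*)\), and then remove the noise on the odd diagonals. Both steps preserve decodability. The result is the uncorrelated model on \(T_{k-1}\) with the rate \(u_*\), so \(u_*\le t_0\) is necessary. Hence the noise is not decodable if
\begin{equation}
\Phi\bigl(t_1,\min(t_2,t_3)\bigr)>\Phi(0,t_0).
\label{eq:upper}
\end{equation}
On the section \(p_2=p_3\), Eq.~\eqref{eq:weak} is sharp at \(p_2=0\), and Eq.~\eqref{eq:upper} is sharp at \(p_1=0\).

When \(p_1=p_2=p_3\), we have \(t_2=t_3=2t_1\). The critical rate \(t=-2\log(1-2p_c)\) therefore satisfies
\begin{align}
e^{t}+e^{6t}-5t&\ge1+e^{t_0}-t_0,\\
e^{2t}+e^{3t}-t&\le2e^{t_0}.
\end{align}
Substituting the numerical value \(p_0=0.1092\) gives
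\begin{equation}
0.0119\le p_c\le0.0523 .
\label{eq:window}
\end{equation}
With Eq.~\eqref{eq:apriori} in place of that value, we obtain the unconditional bound \(p_c<0.0701\).

Finally, we give a duality estimate without the spurious logarithm. This step is conjectural. We use the toroidal-basis condition of Refs.~\cite{OJ,Basis},
\begin{equation}
\Bigl[\log\sum_\gamma Z_\gamma\Bigr]-[\log Z_0]=\log2,
\label{eq:basis}
\end{equation}
which is closely related to the coherent-information method of Ref.~\cite{Colmenarez}. Its left side is the entropy of the sector given the syndrome. It counts each EEM edge once and needs no separate dual normalization, so the double counting pointed out in Ref.~\cite{Minimal} does not arise. For \(p_1>0\), all sector probabilities are positive polynomials, so the left side is analytic at \(p_2=p_3=0\).

We choose the five-cell torus \(\mathbb Z[\mathrm i]/(1+2\mathrm i)\mathbb Z[\mathrm i]\). Its horizontal and \(l_2\) edges form a doubled pentagon, and its vertical and \(l_3\) edges form the complementary doubled pentagram. We record the parities of the horizontal and vertical displacements by symbols \(\xi,\zeta\) with \(\xi^2=\zeta^2=1\). These parities label the sectors because the number of cells is odd. A pentagon link carrying an even or odd number of errors has the weight
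\begin{align}
b_0&=(1-\pb_1)(1-\pb_2)+\pb_1\pb_2\zeta,\notag\\
b_1&=\pb_1(1-\pb_2)\xi+(1-\pb_1)\pb_2\xi\zeta .
\end{align}
Put \(U_n=b_0^{5-n}b_1^n+b_0^nb_1^{5-n}\), and define \(V_n\) by exchanging \(\xi\) with \(\zeta\) and replacing \(\pb_2\) with \(\pb_3\). A syndrome can be split between the pentagon and the pentagram in sixteen ways. Summing over them gives
\begin{align}
Q_0={}&U_0V_0+5(U_1V_2+U_2V_1+U_2V_2),\notag\\
Q_2={}&U_0V_2+U_1(V_0+2V_1+2V_2)\notag\\
&+U_2(3V_1+7V_2),\notag\\
Q_4={}&U_0V_2+U_1(V_1+4V_2)\notag\\
&+U_2(V_0+4V_1+5V_2).
\end{align}
The coefficients of \(1,\xi,\zeta,\xi\zeta\) in these polynomials are the joint probabilities of the syndrome and the four sectors. Here \(Q_0\) describes the empty syndrome, \(Q_2\) each of the five defect pairs adjacent on the pentagon, and \(Q_4\) each of the five syndromes with four defects. The other five pairs follow from \(Q_2\) by exchanging \(U\) and \(V\).

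In the symmetric case, direct substitution gives \(0.672\) and \(0.6926\) for the left side of Eq.~\eqref{eq:basis} at \(p=0.028\) and \(0.029\). Thus
\begin{equation}
p_c\simeq0.0290 .
\label{eq:five}
\end{equation}
Table~\ref{tab:roots} includes two planar cases as checks. The five-cell root is closer to the published numerical values than the minimal root in all three cases, most clearly in the second.

\begin{table}[t]
\caption{Estimates of the critical \(p_1\). The five-cell roots were located by hand, by linear approximation from two values of \(p_1\) that differ by \(0.001\). The second row is the honeycomb-lattice RBIM.}
\label{tab:roots}
\centering
\begin{tabular}{llll}
\hline
case & Eq.~\eqref{eq:minimal} & five cells & literature\\
\hline
\(p_2=p_3=0\) & 0.1100 & 0.1095 & 0.1092~\cite{Wan}\\
\(\pb_2=p_1,\ p_3=0\) & 0.0615 & 0.0665 & 0.0654(7)~\cite{Lessing}\\
 & & & 0.0675(5)~\cite{Queiroz}\\
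\(p_1=p_2=p_3\) & 0.0288 & 0.0290 & about 0.03~\cite{Wang}\\
\hline
\end{tabular}
\end{table}

The results above differ in status. Equations~\eqref{eq:weak}, \eqref{eq:linear}, \eqref{eq:lower}, and \eqref{eq:upper} are proved for the infinite-size limit. The interval \eqref{eq:window} uses the numerical value of \(p_0\), and it is too wide to test the digits of either duality estimate. The value \eqref{eq:five} has no proved error bound. The five-cell equation should also not be used for \(p_1\ll p_2,p_3\), because the diagonals alone reach only two sectors of that torus. Larger clusters in the comparison of the \(J_i\) may narrow the interval, but the exact symmetric threshold remains open.

\end{document}
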